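# Layer-resolved current density and capacity of lithium-ion cells from one magnetic relaxation recording

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum magnetometers can follow the weak field that a lithium-ion cell produces after a current pulse, but it has not been known whether this field fixes the currents inside the cell. Here we answer that question for a linear distributed-circuit model of stacked and flattened-jelly-roll cells. The model allows any number of layers and any finite number of resistor–capacitor (RC) branches, each with its own unknown spatial map. We prove that a single magnetic image records only the potentials along the foil edges, and we identify all the currents it misses. Time dependence restores the missing information. For almost every cell, one field component on one side, recorded with the terminal voltage after one pulse, determines the local impedance spectrum and the current density throughout every layer. The local capacity is given by a closed formula. A sum rule decides from the recording whether the reconstruction applies and, when it does, excludes every other cell in the model. The results are analytical, and full reconstruction assumes exact data.

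---

Lithium-ion cells do not age evenly. Loss of active material, dry regions and growing interfacial resistance are local changes, and the terminals report only their combined effect. Quality control and second-life grading would both benefit from a map of capacity and impedance in each layer of a sealed cell. Magnetometry is a natural candidate. Atomic magnetometers have detected transient currents in resting cells [1], and Evans *et al.* [2] have used arrays of optically pumped magnetometers (OPMs) to image the field of a commercial cell as it relaxes after a pulse. They fitted three exponentials at each sensor and compared the decay times with electrochemical impedance spectroscopy (EIS). They did not invert the images, and they left open what the images add to EIS.

In this work, we show that an idealised version of that measurement determines the interior of the cell. The unknowns are the number of RC branches, their rates, and a separate conductance map for every branch in every layer. We recover all of them, and hence the three-dimensional current density. The inhomogeneity need not be weak, and the excitation is one ordinary pulse through the existing tabs.

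Earlier magnetic inversions give a single two-dimensional map, of sheet current [3–6] or of conductivity under alternating drive [7]. Woodley *et al.* [8] separated two current layers using data from both sides of the cell, with the through-plane current neglected. They also showed that their linear system cannot be inverted for one-sided data or for more than two layers. We remove all three restrictions by using Ohm's law in the foils together with the time dependence of the field. Shukla *et al.* [9] recently attributed the weak field of an internal short to features, such as the cell edges, that spoil the cancellation between neighbouring foils. Our first result makes this explanation exact.

Several of our tools come from other fields. Magnetically silent currents are familiar in biomagnetism [10] and in fuel-cell tomography [11]. Normalising mode shapes by the response at the driving point is standard in vibration testing [12]. Boundary values of all eigenfunctions determine a Schrödinger potential [13], and single responses that excite enough modes have been used to obtain such spectral data [14,15]. We also use Calderón's harmonic exponentials [16], recovery order by order in frequency [17], and the perturbative approach to generic spectra [18]. To our knowledge, the multilayer edge characterisation, the completeness test, the capacity formula and the resulting uniqueness theorem are new.

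## Methodology of battery modelling

We use the usual description of thin current collectors coupled by a local through-plane response [19]. There are $n\ge2$ flat metal sheets $\Omega\times\{z_p\}$, with $z_1<\dots<z_n$. The footprint $\Omega$ is a bounded convex domain, such as a rectangle. Layer $\ell$ lies between sheets $\ell$ and $\ell+1$ and carries a current density $j_\ell(\mathbf x,t)$ along $z$, where $\mathbf x=(x,y)$.

Sheets may be joined by finitely many *ribbons* of bare metal. A ribbon is swept out by a straight segment of a sheet edge as it moves to another sheet along a smooth simple arc. The arc lies in a vertical plane perpendicular to the segment and, apart from its ends, outside $\overline\Omega\times\mathbb R$. Ribbons meet only at their ends. We write $\Sigma$ for the union of the ribbons and sheet edges, and require $\mathbb R^3\setminus\Sigma$ to be connected. Narrow ribbons represent the connections in a stack. Full-width ribbons represent the open-ended folds of a flattened jelly roll.

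Each sheet and ribbon has a constant sheet resistance $\rho>0$. The metal has two connected parts, the positive and negative foils. A current $I(t)$ enters one and leaves the other through sheet edges, with fixed bounded profiles. The geometry, resistances and profiles together form the *metalwork*, which we assume to be known.

Potentials are measured from the initial rest state. Let $X$ be the space of $H^1$ potentials on the metal that match at the joints, modulo a common constant. We define

$$
E(\phi,\psi)=\int_{\rm metal}\rho^{-1}\nabla\phi\cdot\nabla\psi,\qquad (D\phi)_\ell=\phi_\ell-\phi_{\ell+1}.
$$

The map $D:X\to L^2(\Omega)^{n-1}$ is compact and has dense range. The terminal voltage $V(\phi)$ is the difference of the two profile-weighted edge averages. Let $e$ equal 1 on the positive foil and 0 on the negative foil. Then $e$ spans the null space of $E$, while $De\ne0$ and $V(e)=1$. Ohm's law and charge conservation read

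$$
E(\phi,\psi)+\int j\cdot D\psi=I\,V(\psi)\qquad\text{for all }\psi\in X. \tag{1}
$$

Unmarked integrals run over $\Omega$, and the dot sums over layers. Inside $\Omega$, Eq. (1) gives

$$
\Delta\phi_p=\rho_p\,(j_p-j_{p-1}),\qquad j_0=j_n=0. \tag{2}
$$

At each point of a layer there are $m$ series RC branches in parallel. With capacitor voltages $u_i$, and the layer index suppressed,

$$
j=\sum_{i=1}^m g_i\,(D\phi-u_i),\qquad \partial_tu_i=\nu_i\,(D\phi-u_i). \tag{3}
$$

The branch rates $0<\nu_1<\dots<\nu_m=:\nu$ are common to the whole cell. The conductances $g_{\ell i}(\mathbf x)$ are arbitrary measurable functions bounded above and below by positive constants. The local admittance and the differential capacity per unit area are

$$
Y(\mathbf x,s)=\sum_i g_i(\mathbf x)\frac{s}{s+\nu_i},\qquad c=\sum_i c_i,\quad c_i=\frac{g_i}{\nu_i}. \tag{4}
$$

This is Foster's form of an RC admittance. For example, a resistor, three parallel RC pairs and a storage capacitor in series correspond to $m=4$. A *cell* means a choice of $m$, the $\nu_i$ and the $g_{\ell i}$, none of which is assumed known.

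The cell starts at rest and receives a known bounded pulse of finite duration. The pulse is non-zero, has one sign, and ends at $t=0$. A *recording* consists of two signals on any open interval of positive times:

- the terminal voltage;
- one Cartesian component of the Biot–Savart field $\mathbf B$, on an open patch of a horizontal plane above the cell.

The model omits magnetic materials, self-discharge, lateral ionic currents and electrochemical activity in the folds. For semicircular folds, the last of these concerns about 8% of the $58\,\mathrm{mm}\times6\,\mathrm{mm}$ cross-section of the cell in Ref. [2].

## Inversion of magnetic relaxation—Results

We call a recording *complete* if the relaxation modes found in it exhaust the sum rule, Eq. (10), derived below. This condition involves only the recording and the metalwork.

**Main result.** *A complete recording is produced by exactly one cell. It determines $m$, every $\nu_i$ and every map $g_{\ell i}$, and hence the local admittance and the current density in all layers and foils at all times. The capacity maps are given by Eq. (15). For every metalwork and every set of branch rates, the recording is complete for generic continuous conductances, and with probability one under the random disorder specified in Result 4.*

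### Information in a single magnetic image

Let $X_0\subset X$ consist of the potentials that vanish on all sheet edges. We call $\psi\in X$ *harmonic* if $E(\psi,\chi)=0$ for all $\chi\in X_0$. Every potential is uniquely a harmonic potential plus an element of $X_0$.

For a harmonic function $h\in H^1(\Omega)$, let $\psi_{\ell,h}$ be the harmonic potential equal to $h$ on sheets $1,\dots,\ell$ and to zero on the other sheets. It is fixed by the metalwork. Its layer voltage $D\psi_{\ell,h}$ equals $h$ in layer $\ell$ and zero elsewhere.

**Result 1.** *Let $\phi$ and any square-integrable $j$ satisfy Eq. (1) with $I=0$. The following are equivalent.*

*(i) The measured component of $\mathbf B$ vanishes on the sensor patch.*

*(ii) Within each foil, all sheet edges are at one potential.*

*(iii) $\int j_\ell h=0$ for every layer $\ell$ and every square-integrable harmonic function $h$.*

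*(iv) $\mathbf B=0$ outside the convex hull of the cell.*

*Proof.* The total current $\mathbf J$ is compactly supported and, by Eq. (1), divergence-free. Its field is locally integrable and satisfies $-\Delta B_z=\mu_0\omega$, where $\omega=\partial_xJ_y-\partial_yJ_x$ as a distribution. Through-plane currents do not enter $\omega$. For a smooth test function $\chi$, Stokes' theorem on each sheet gives

$$
\langle\omega,\chi\rangle=-\sum_p\frac1{\rho_p}\oint_{\partial\Omega\times\{z_p\}}\phi_p\,d\chi-\sum_{\rm ribbons}\frac1\rho\iint\left(x'\,\partial_\xi\phi\,\partial_y\chi-\partial_y\phi\,\partial_x\chi\right)d\xi\,dy. \tag{5}
$$

For each ribbon we have rotated the horizontal axes so that it is parametrised by $(x(\xi),y,z(\xi))$, with $\xi$ the arc length. Equation (5) shows that $\omega$ is supported on $\Sigma$.

Assume (i), and call the measured component $B_a$. By analyticity it vanishes on the whole sensor plane, and by the maximum principle it vanishes above that plane. There $\partial_a\mathbf B=\nabla B_a=0$, so decay at infinity gives $\mathbf B=0$. Now $B_z$ is harmonic on the connected set $\mathbb R^3\setminus\Sigma$, and $\Sigma$ has zero volume. Hence $B_z=0$ almost everywhere, and $\omega=0$.

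Every ribbon has an interior point with $z'\ne0$, near which it is a graph $x=G(z)$. Inserting $\chi=(x-G(z))\chi_0$ in Eq. (5), with $\chi_0$ supported near that point, gives $\partial_y\phi=0$ locally. The potential is harmonic in $(\xi,y)$, so it is an affine function of $\xi$ on the entire ribbon.

Next take $\chi$ supported near a point on a free side of the ribbon where $x'\neq0$. Equation (5) reduces to $\partial_\xi\phi\int x'\chi\,d\xi=0$, with the integral taken along that side. The ribbon is therefore an equipotential. Only the first sum in Eq. (5) remains, and it forces each $\phi_p$ to be constant on $\partial\Omega$. The ribbons equate these constants within each foil, which proves (ii).

Assume (ii). Both ends of each ribbon are at one potential, so no ribbon carries current. Then $\omega=0$ and $B_z\equiv0$. Outside the convex hull, $\partial_z\mathbf B=\nabla B_z=0$, and decay along vertical rays gives (iv). Clearly (iv) implies (i).

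Under (ii), $\phi$ is a multiple of $e$ plus an element of $X_0$, so $E(\phi,\psi_{\ell,h})=0$. Equation (1) then gives $\int j_\ell h=0$ for harmonic $h\in H^1(\Omega)$. Such functions are dense among the square-integrable harmonic functions, by dilation about a point of the convex domain. This proves (iii).

Finally, $\Delta H_0^2(\Omega)$ is closed in $L^2(\Omega)$, and by Weyl's lemma its orthogonal complement consists of the harmonic functions. Under (iii) we may therefore write $j_\ell=\Delta w_\ell$ with $w_\ell\in H^2_0(\Omega)$. Set $w_0=w_n=0$. The potential equal to $\rho_p(w_p-w_{p-1})$ on sheet $p$ and to zero on the ribbons solves Eq. (1). It differs from $\phi$ by a multiple of $e$, which proves (ii). ∎

Applied to the difference of two states, Result 1 shows that one image determines the moments $\int j_\ell h$ and nothing more. For example, a circular hot spot surrounded by a concentric ring of equal return current is invisible at any amplitude, by the mean-value property. A pixel of a magnetic image therefore cannot be read as the current beneath that sensor.

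Together with the terminal voltage, an image does determine all edge potentials, up to the common constant. Equivalently, it determines $f(\phi)$ for every *edge functional* $f$, meaning a bounded linear functional on $X$ that vanishes on $X_0$.

### Relaxation modes of the equivalent circuit

We regard bilinear forms as maps from $X$ to its dual, and give the capacitor voltages the inner product $\langle u,\tilde u\rangle=\sum_i\int c_i\,u_i\cdot\tilde u_i$. Define

$$
A=E+\sum_iD^*g_iD,\qquad (P\phi)_i=\nu_iD\phi,\qquad (Nu)_i=\nu_iu_i .
$$

Then $P^*u=D^*\sum_ig_iu_i$. The form $A$ is coercive, by Poincaré's inequality and $De\ne0$. Equations (1) and (3) become

$$
\phi=A^{-1}(P^*u+IV),\qquad \partial_tu=-Mu+Ib, \tag{6}
$$

with $M=N-PA^{-1}P^*$ and $b=PA^{-1}V$.

The operator $M$ is self-adjoint and satisfies $M\le\nu$. With $\phi=A^{-1}P^*u$, its quadratic form is the dissipated power,

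$$
\langle u,Mu\rangle=E(\phi,\phi)+\sum_i\int g_i\,|u_i-D\phi|^2 .
$$

Thus $M\ge0$. Its null space is spanned by the equilibrium state $u_i=De$, for which $\phi=e$.

Because $M-N$ is compact, the spectrum of $M$ away from the $\nu_i$ consists of isolated eigenvalues of finite multiplicity [20]. The spectrum is thus countable, and $M$ has an orthonormal basis of eigenvectors $u^{(k)}$. We call these *modes*, with rates $\lambda_k$ and potentials $\phi^{(k)}=A^{-1}P^*u^{(k)}$. The equilibrium mode has $k=0$.

The eigenvalue equation is $(\nu_i-\lambda)u_i=\nu_iD\phi$ for all $i$. No $\nu_i$ is an eigenvalue. Indeed, $\lambda=\nu_i$ would give $D\phi=0$, so that $A(\phi,\phi)=\langle u,P\phi\rangle=0$ and $P^*u=0$. All other components of $u$ would vanish, and $D^*(g_iu_i)=0$ would give $u_i=0$ because $D$ has dense range. Modes of rate $\lambda$ therefore correspond one-to-one to solutions of

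$$
T(-\lambda)\phi=0,\qquad T(s):=E+D^*Y(s)D=A-P^*(s+N)^{-1}P. \tag{7}
$$

Write $f_k=f(\phi^{(k)})$ and $V_k=V(\phi^{(k)})=\langle u^{(k)},b\rangle$. In each eigenspace we choose the basis so that at most one vector has $V_k\ne0$, and we take that value positive. Modes with $V_k>0$ are *excited* and the others are *hidden*. The equilibrium mode is excited. Solving Eq. (6) gives, for $t>0$,

$$
f(\phi(t))=\sum_k\alpha(\lambda_k)\,V_kf_k\exp(-\lambda_kt),\qquad \alpha(\lambda)=\int_{-\infty}^0I(t')\exp(\lambda t')\,dt'\ne0 . \tag{8}
$$

**Result 2.** *For every cell, the recording determines the rates and edge potentials of all excited modes. The accumulation points of the excited rates are exactly $\nu_1,\dots,\nu_m$.*

*Proof.* By Result 1, the left-hand side of Eq. (8) is known on a time interval for every edge functional $f$. Both $(V_k)$ and $(f_k)$ are square-summable, being the coefficients of $PA^{-1}V$ and $PA^{-1}f$. The series is therefore the Laplace transform of a finite signed measure on $[0,\nu]$. It is entire in $t$ and determines that measure. The choice $f=V$ gives the excited rates and their $V_k^2$. Dividing the remaining amplitudes by $\alpha(\lambda_k)V_k$ gives each $f_k$.

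Rates can accumulate only at the $\nu_i$. Suppose that the excited rates do not accumulate at some $\nu_i$. Then $u=\sum_kV_ku^{(k)}/(\nu_i-\lambda_k)$ converges and solves $(\nu_i-M)u=b$. This means that $(\nu_i-N)u=P\phi$, with $\phi=A^{-1}(V-P^*u)$. The $i$th component gives $D\phi=0$. Hence $\phi$ satisfies Eq. (1) with $I=1$ and the square-integrable current $j=\sum_{i'}g_{i'}u_{i'}$.

All sheets now have the same potential. Dividing Eq. (2) by $\rho_p$ and summing over $p$ shows that this potential is harmonic, and Eq. (2) then gives $j=0$. Equation (1) with $\psi=e$ reads $0=1$, a contradiction. ∎

### A sum rule for missing modes

A competing cell might reproduce all the excited modes while having further, hidden ones. We exclude this by comparing two limits in which the electrochemistry drops out: all layers short-circuited, and all layers insulating.

For an edge functional $f$, let $R_f(s)=f(T(s)^{-1}f)$. This is the impedance that would be measured through contacts with profile $f$. Let $\phi_f^{\rm sc}$ be the short-circuit potential, defined as the unique element of $\ker D$ with $E(\phi^{\rm sc}_f,\chi)=f(\chi)$ for all $\chi\in\ker D$. We also set

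$$
W(\psi)=\min_{D\chi=0}E(\psi-\chi,\psi-\chi).
$$

Both $\phi_f^{\rm sc}$ and $W$ depend only on the metalwork.

**Result 3.** *For every cell, every edge functional $f$ and every $s>0$,*

$$
R_f(s)=f(\phi_f^{\rm sc})+\sum_{k\ge0}f_k^2\left[\frac1{s+\lambda_k}+\frac1{\nu-\lambda_k}\right]. \tag{9}
$$

*For every harmonic potential $\psi$,*

$$
\sum_{k\ge1}\frac{\nu\,E(\psi,\phi^{(k)})^2}{\lambda_k(\nu-\lambda_k)}=W(\psi). \tag{10}
$$

*Proof.* For $s>0$ or $s<-\nu$, Eq. (7) gives

$$
T(s)^{-1}=A^{-1}+A^{-1}P^*(s+M)^{-1}PA^{-1},
$$

so that $R_f(s)=f(A^{-1}f)+\sum_kf_k^2/(s+\lambda_k)$.

Let $s$ increase to $-\nu$. In this range $T(s)\ge A$, and $Y\to+\infty$ uniformly. The potentials $\phi=T(s)^{-1}f$ stay bounded in $X$, and $\int Y|D\phi|^2\le f(\phi)$ forces $D\phi\to0$. They also satisfy $E(\phi,\chi)=f(\chi)$ on $\ker D$. Hence they converge weakly to $\phi_f^{\rm sc}$. Monotone convergence of the series gives

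$$
f(A^{-1}f)=f(\phi_f^{\rm sc})+\sum_k\frac{f_k^2}{\nu-\lambda_k},
$$

which proves Eq. (9).

Now take $f=E(\psi,\cdot)$. Then $f_0=0$ and $f(\phi_f^{\rm sc})=E(\psi,\psi)-W(\psi)$. For $s>0$, the formula $R_f(s)=\max_\phi[2f(\phi)-T(s)(\phi,\phi)]$ gives

$$
E(\psi,\psi)-\int Y|D\psi|^2\le R_f(s)\le E(\psi,\psi).
$$

Since $Y\to0$ uniformly as $s\downarrow0$, Eq. (9) becomes Eq. (10) in that limit. ∎

We can now state the definition precisely. A recording is *complete* if its excited modes alone satisfy Eq. (10) for every harmonic $\psi$. Result 2 supplies every quantity needed for this test, including $\nu$. A cell without hidden modes always passes it.

Consider any cell that produces a complete recording. The terms in Eq. (10) are non-negative, so each of its hidden modes has $E(\psi,\phi^{(k)})=0$ for all harmonic $\psi$. By the Lax–Milgram theorem on $X$ modulo $e$, every edge functional has the form $f=f(e)V+E(\psi,\cdot)$ with $\psi$ harmonic. Hidden modes therefore have $f_k=0$ and drop out of Eq. (9).

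A complete recording thus determines $R_f(s)$ for all edge functionals and all $s>0$. One pulse through the real tabs gives the impedance for every possible arrangement of contacts on the foil edges.

### Reconstruction of local impedance and current density

For harmonic $\psi$ and $s>0$, let $\Lambda_s(\psi,\psi)$ be the minimum of $T(s)(\psi+\chi,\psi+\chi)$ over $\chi\in X_0$. Carrying out the maximisation for $R_f$ first over $X_0$ gives $R_f(s)=f(\Lambda_s^{-1}f)$. Polarisation and inversion therefore recover the bilinear form $\Lambda_s$ from a complete recording.

Let $E_0$ be the restriction of $E$ to $X_0$, and put $\Gamma=DE_0^{-1}D^*$. This bounded operator is fixed by the metalwork. The layer voltage $v=D(\psi+\chi)$ of the minimiser solves $v+\Gamma Yv=D\psi$. For small $s$, the Neumann series converges and gives

$$
\Lambda_s(\psi,\tilde\psi)=E(\psi,\tilde\psi)+\int D\tilde\psi\cdot\left(Y-Y\Gamma Y+Y\Gamma Y\Gamma Y-\cdots\right)D\psi . \tag{11}
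$$

We extend all forms bilinearly to complex functions. For a wavevector $\boldsymbol\kappa\in\mathbb R^2$, with $\boldsymbol\kappa^\perp$ its rotation by $90^\circ$, Calderón's functions [16]

$$
h_\pm(\mathbf x)=\exp\!\left[-\tfrac12(\mathrm i\boldsymbol\kappa\pm\boldsymbol\kappa^\perp)\cdot\mathbf x\right] \tag{12}
$$

are harmonic and have product $\exp(-\mathrm i\boldsymbol\kappa\cdot\mathbf x)$.

Insert $\psi=\psi_{\ell,h_+}$ and $\tilde\psi=\psi_{\ell,h_-}$ in Eq. (11), and expand

$$
Y=\sum_{r\ge1}s^rY^{(r)},\qquad Y^{(r)}=(-1)^{r-1}\sum_ig_i\,\nu_i^{-r}.
$$

The coefficient of $s^r$ in Eq. (11) is the Fourier transform of $Y^{(r)}_\ell$ at $\boldsymbol\kappa$, plus terms that contain only $\Gamma$ and $Y^{(1)},\dots,Y^{(r-1)}$. Induction on $r$ determines $Y^{(1)},\dots,Y^{(m)}$ in every layer.

The $\nu_i$ are distinct and known from Result 2, so a Vandermonde system then gives every $g_{\ell i}$ almost everywhere. Equations (6) and (3) give $\phi$ and $j$ at all times, including the currents that no single image can see. The same steps apply to any cell that produces the recording. This proves the uniqueness part of the main result. ∎

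### Capacity imaging

The capacity map can be obtained without recovering $\Lambda_s$. Fix a layer $\ell$, write $\psi_h=\psi_{\ell,h}$, and let

$$
q_k(h)=\sum_i\int c_{\ell i}\,u^{(k)}_{\ell i}\,h
$$

be a moment of the charge stored by mode $k$. That mode carries the current $-\lambda_k\sum_ic_iu_i^{(k)}$. Equation (1) therefore expresses the moment through edge potentials:

$$
q_k(h)=\frac{E(\psi_h,\phi^{(k)})}{\lambda_k},\qquad k\ge1. \tag{13}
$$

For a single-layer cell, the numerator is simply $(\rho_1+\rho_2)^{-1}\oint D\phi^{(k)}\,\partial_nh\,dl$.

To find $q_0$, take the Laplace transform of Eqs. (1) and (6) for a unit current impulse, and test with $\psi_h$. This gives

$$
\sum_{k\ge0}\frac{s\,V_kq_k(h)}{s+\lambda_k}=V(\psi_h)-E\big(\psi_h,T(s)^{-1}V\big).
$$

We evaluate the last term with the polarised form of Eq. (9) and let $s\downarrow0$, obtaining

$$
V_0\,q_0(h)=V(\psi_h)-E(\psi_h,\phi_V^{\rm sc})-\sum_{k\ge1}\frac{\nu\,V_kq_k(h)}{\nu-\lambda_k}. \tag{14}
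$$

The series converges absolutely by the Cauchy–Schwarz inequality and Eq. (9), because the non-zero rates are bounded away from zero.

Now consider the state with $u_{\ell i}=h$ in every branch of layer $\ell$, and zero in the other layers. Its mode coefficients are the $q_k(h)$, and two such states have inner product $\int c_\ell h\tilde h$. For a complete recording, Eq. (13) shows that hidden modes have $q_k=0$. Parseval's identity then gives

$$
\boxed{\;\int_\Omega c_\ell(\mathbf x)\exp(-\mathrm i\boldsymbol\kappa\cdot\mathbf x)\,d^2x=\sum_{k\ \rm excited}q_k(h_+)\,q_k(h_-).\;} \tag{15}
$$

Equations (13)–(15) give the Fourier transform of the capacity of any layer from the decay rates and edge potentials alone. They are exact at any contrast.

As a check, take a uniform single layer on the unit square, with $c=1$, $m=1$, $\rho_1+\rho_2=1$ and $h=x$. The decaying modes that overlap with $h$ are $\sqrt2\cos k\pi x$ with $k$ odd. They have $\nu\lambda_k/(\nu-\lambda_k)=k^2\pi^2$, and Eq. (13) gives $q_k=-2\sqrt2/(k\pi)^2$. The sum rule becomes $\sum_{k\,\rm odd}8/(k\pi)^2=1=W(\psi_h)$. With $q_0=\tfrac12$, Parseval's identity becomes $\tfrac14+\tfrac1{12}=\int x^2$, as required.

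### Dependence on cell disorder

Symmetry can hide modes from the tabs. We now show that arbitrarily weak disorder exposes all of them.

Fix the metalwork and the branch rates. Let $\mathcal G$ be the set of positive continuous conductance maps $g=(g_{\ell i})$ on $\overline\Omega$, with the maximum norm. We model disorder about any design $\bar g\in\mathcal G$ by

$$
g=\bar g+\sum_{a\ge1}\eta_a\gamma_a .
$$

The continuous patterns $\gamma_a$ have dense span and satisfy $\sum_a\|\gamma_a\|_\infty<\min\bar g$. The $\eta_a$ are independent random variables with probability densities on $[-1,1]$.

**Result 4.** *The cells with a hidden mode lie in a countable union of nowhere dense subsets of $\mathcal G$. They have probability zero under every such disorder model.*

*Proof.* Suppose that $g^\circ$ has a hidden mode whose rate has multiplicity $r$. Enclose this rate in a small disc that excludes zero and the $\nu_i$. Choose a ball $U$ around $g^\circ$ on which the disc contains exactly $r$ rates, counted with multiplicity, and its boundary contains none. The corresponding spectral projection $\Pi$ is analytic in $g$ [20]. So are the moments $\sigma_d=\langle b,M^d\Pi b\rangle=\sum V_k^2\lambda_k^d$ and the determinant

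$$
F(g)=\det(\sigma_{d+d'})_{0\le d,d'<r}=\prod_kV_k^2\prod_{k<k'}(\lambda_k-\lambda_{k'})^2 . \tag{16}
$$

The sums and products run over the rates in the disc. A repeated rate always has a hidden mode, so $F$ vanishes exactly when one of these modes is hidden. We first show that $F\not\equiv0$.

Call $g$ *regular* if its entries are polynomials and $g_{\ell1},\dots,g_{\ell m}$ are linearly independent for each $\ell$. Regular maps are dense and remain regular under small polynomial changes. For a regular map and a non-zero rate $\lambda$, each $Y_\ell(\cdot,-\lambda)$ is a non-zero polynomial.

Vary the conductances of the first branch along a polynomial direction. The resulting change $\delta Y$ at $s=-\lambda$ is an arbitrary polynomial in each layer. After conjugation by $c_i^{1/2}$, the operators $M$ form an analytic self-adjoint family, so rates and modes can be chosen analytic in the variation parameter [20]. Differentiating Eq. (7) gives

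$$
T(-\lambda)(\delta\phi,w)+\int(\delta Y-Y'\delta\lambda)\,D\phi\cdot Dw=0\qquad\text{for all }w\in X, \tag{17}
$$

where $Y'=\partial_sY(-\lambda)$. The relation $u_i=\nu_iD\phi/(\nu_i-\lambda)$ shows that $\int Y'D\phi\cdot D\tilde\phi=\langle u,\tilde u\rangle$ for two modes of rate $\lambda$.

*Repeated rates can be split.* Choose a regular $g\in U$ with the largest possible number of distinct rates in the disc. No small polynomial variation can split one of them. If a rate were repeated, Eq. (17) would give $\int\delta Y\,D\phi\cdot D\tilde\phi=\delta\lambda\,\langle u,\tilde u\rangle$ on its whole eigenspace. Polynomials are dense, so an orthonormal pair would satisfy both $(D\phi)_\ell(D\tilde\phi)_\ell=0$ and $(D\phi)_\ell^2=(D\tilde\phi)_\ell^2$ in every layer. Then $D\phi=0$, which is impossible for a mode. The rates in the disc are therefore simple.

*Hidden modes can be excited.* Among the regular $g\in U$ with simple rates in the disc, choose one with the most excited modes there. If a normalised mode $\phi$ is still hidden, it stays hidden under all small polynomial variations, so $V(\delta\phi)=0$.

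The symmetric operator $T(-\lambda)$ is coercive plus compact, and its null space is spanned by $\phi$. Since $V(\phi)=0$, the Fredholm alternative provides a solution of $T(-\lambda)w=V$. Adding a multiple of $\phi$, we arrange that $\int Y'D\phi\cdot Dw=0$. Equation (17) now gives $\int\delta Y\,D\phi\cdot Dw=0$ for all $\delta Y$. In particular, $(D\phi)_1(Dw)_1=0$.

By Eq. (2), both $v=D\phi$ and $v=Dw$ satisfy

$$
\Delta v_\ell=(\rho_\ell+\rho_{\ell+1})Y_\ell v_\ell-\rho_\ell Y_{\ell-1}v_{\ell-1}-\rho_{\ell+1}Y_{\ell+1}v_{\ell+1} \tag{18}
$$

in $\Omega$, with terms for absent layers omitted. Solutions of elliptic systems with analytic coefficients are analytic [21]. One of the two therefore has $v_1\equiv0$. As each $Y_\ell$ is a non-zero polynomial, Eq. (18) successively gives $v_2\equiv\dots\equiv v_{n-1}\equiv0$. But $D\phi=0$ is impossible, and $Dw=0$ would imply $1=V(e)=T(-\lambda)(w,e)=0$. No mode in the disc is hidden, and so $F\not\equiv0$.

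*The exceptional set is negligible.* The pairs $(g,\lambda)$ form a separable metric space. Countably many of the above balls and discs therefore cover all pairs with a hidden mode. Each $F$ is analytic and non-zero on its ball, so its zero set is nowhere dense.

At any zero of $F$, some finite mixed derivative along the $\gamma_a$ is non-zero, since otherwise the Taylor series would vanish. The zero thus lies in one of countably many sets $\{H=0,\ \partial_{\gamma_a}H\ne0\}$, where $H$ is $F$ or one of its mixed derivatives. Such a set meets every line parallel to $\gamma_a$ in at most countably many points. By Fubini's theorem it has probability zero. ∎

A cell without hidden modes gives a complete recording, so this finishes the proof of the main result.

### Finite arrays and finitely many modes

Uniqueness among all cells has a consequence for finite, noisy data. Let $\mathcal K$ be a family of cells with fixed $m$ that is compact in the branch rates and the maximum norm of $g$. Suppose that it contains the true cell, whose recording is complete. *For every $\varepsilon>0$ there are finitely many readings and a tolerance $\delta>0$ such that any cell in $\mathcal K$ matching those readings to within $\delta$ lies within $\varepsilon$ of the true cell.*

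To see this, note that each field or voltage reading depends continuously on the cell, by Eq. (6). Every cell at distance at least $\varepsilon$ from the true one differs from it in some reading, and a positive margin persists on a neighbourhood. Finitely many such neighbourhoods cover that compact set, and we take $\delta$ below the smallest margin. The readings and the tolerance depend on the true cell, and the argument does not quantify them.

A finite set $S$ of exactly identified decaying modes also gives bounds, whether or not the recording is complete. For real harmonic $h$,

$$
\int c_\ell h^2\ge\sum_{k\in S}q_k(h)^2,\qquad \sum_{k\ge1,\ k\notin S}q_k(h)^2\le\frac1{\lambda_*}\left[W(\psi_h)-\sum_{k\in S}\frac{\nu\lambda_k\,q_k(h)^2}{\nu-\lambda_k}\right], \tag{19}
$$

where $\lambda_*>0$ is any lower bound on the omitted non-zero rates. The first bound is Bessel's inequality. It guarantees a minimum weighted capacity in the layer. The second follows from Eqs. (10) and (13). Applied to the real and imaginary parts of $h_\pm$, it controls the decaying terms dropped from Eq. (15).

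### Relaxation times and comparison to EIS

If $\mathbf B_k$ is the field of mode $k$, the terminal impedance and the relaxation field are

$$
Z(s)=Z(\infty)+\sum_{k\ge0}\frac{V_k^2}{s+\lambda_k},\qquad \mathbf B(\mathbf r,t)=\sum_{k\ge1}\alpha(\lambda_k)\,V_k\,\mathbf B_k(\mathbf r)\exp(-\lambda_kt). \tag{20}
$$

Every magnetic decay rate thus corresponds to a pole of the impedance, and all sensors draw on the same set of rates. This agrees with the position-independent decay times found in Ref. [2]. It also identifies what imaging adds. EIS supplies $\lambda_k$ and $V_k$, whereas the field supplies the edge shapes required by Eq. (13).

The two methods nevertheless weight the rates very differently. Suppose that the chemistry is uniform and only the loading varies, so that $Y_\ell=a_\ell(\mathbf x)Y_0(s)$. Equation (7) separates into

$$
E\phi=\beta\,D^*aD\phi,\qquad Y_0(-\lambda)=-\beta,\qquad \beta\ge0 .
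$$

The function $Y_0(-\lambda)$ decreases strictly between its poles. Its zeros therefore satisfy $0=\zeta_1<\nu_1<\zeta_2<\dots<\zeta_m<\nu_m$. The non-zero $\zeta_i$ are the intrinsic rates $1/RC$ of the local impedance $1/Y_0$.

Modes with $\lambda=\zeta_i$ have $\beta=0$ and $\phi\propto e$, and they produce no field. Every magnetically visible mode has $\beta>0$, so its rate lies strictly inside one of the intervals $(\zeta_i,\nu_i)$. In such a cell, magnetic decay times never equal the intrinsic RC times. The example fit in Ref. [2] gave times of 20.3 s and 95.5 s, on either side of an EIS peak at 47 s. That is compatible with this picture, although the different temperatures of the two measurements prevent a quantitative test.

## Conclusions and outlook

We have determined what magnetic relaxation reveals about a layered cell in a distributed RC model. One image gives the foil-edge potentials and misses an infinite-dimensional family of currents. The full decay after one pulse, together with the terminal voltage, determines the local impedance and current density in every layer of almost every cell. The capacity map follows from a closed formula, and a sum rule certifies that no other cell fits the recording.

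These results do not establish a practical resolution. Continuing a field towards its sources and separating closely spaced exponentials are both severely ill-conditioned, and weak disorder excites some modes only weakly. We do not expect existing arrays at a stand-off of 8 mm to separate neighbouring layers. The theory also assumes known metalwork, linear response and finitely many branch rates shared across the cell. It does not settle uniqueness for incomplete recordings, which perfectly symmetric cells can produce.

A single-layer cell with a deliberately uneven coating would provide the most direct test. Voltage probes on its edges should predict the external field through Eq. (5), and its slowest modes can be checked against Eq. (19). Result 1 also suggests that future OPM arrays should sample the edges and folds closely, since the sources of $B_z$ lie there.

## Data availability

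No experiments or numerical simulations were performed. All measured values quoted are from Ref. [2].
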